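\documentclass[11pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vs}[1]{\langle #1 \rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title{On the product of vector spaces in a field extension:\\
a proof by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K \subset L$ be a field extension whose algebraic elements are all
separable. Eliahou, Kervaire and Lecouvey found the least possible dimension
of the span $\vs{AB}$, for $K$-subspaces $A,B \subset L$ of prescribed
dimensions. Their proof rests on the linear Kneser theorem of Hou, Leung and
Xiang. We give a short direct proof, which yields that theorem as well. It
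consists in taking generic elements $a,b$ of $A,B$ and differentiating a
relation $Pb=Qa$.
\end{abstract}

\section{Introduction}

Let $K \subset L$ be an extension of commutative fields. For $K$-subspaces
$A,B$ of $L$, write $\vs{AB}$ for the $K$-span of all products of an element
of $A$ by an element of $B$. To measure how small this span can be, set
$$
\mu_{K,L}(r,s) = \min\{\dim_K \vs{AB} \;:\; \dim_K A = r,\ \dim_K B = s\}.
$$
Geometric progressions over an intermediate field suggest comparing this
number with
$$
\kappa_{K,L}(r,s) = \min_h \,(\lceil r/h\rceil + \lceil s/h\rceil -1)h,
$$
the minimum being over the degrees $h=[H:K]$ of the finite extensions $H$ of
$K$ contained in $L$. The following is the main result of \cite{EKL}.

\begin{theorem}[Eliahou, Kervaire and Lecouvey]\label{main}
Suppose that each element of $L$ which is algebraic over $K$ is separable over
$K$. Then
$$
\mu_{K,L}(r,s) = \kappa_{K,L}(r,s)
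$$
whenever $r,s$ are positive integers not exceeding $\dim_K L$.
\end{theorem}

The difficulty lies in the inequality $\mu_{K,L} \ge \kappa_{K,L}$. We prove it
by computing the kernel of a single linear map. The argument needs no
induction and no counting of subfields, and it treats finite and infinite
fields alike. Its tools are the product rule and the rank--nullity theorem.

Section~\ref{link} compares this approach with earlier ones.
Sections~\ref{lower} and~\ref{optimality} contain the whole proof of
Theorem~\ref{main} and can be read on their own. Section~\ref{examples} gives
two illustrations, and Section~\ref{separability} examines the role of
separability.

\section{Links with earlier work}\label{link}

Theorem~\ref{main} is modelled on a formula for the least size of a sumset in
an abelian group \cite{EKP}, whose lower bound comes from Kneser's addition
theorem \cite{Kneser}. In \cite{EKL}, the place of Kneser's theorem is taken by
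its linear analogue \cite{HLX}. Recall that the \emph{stabilizer} of a nonzero
finite-dimensional $K$-subspace $C \subset L$ is
$\{u \in L : uC \subset C\}$.

\begin{theorem}[Hou, Leung and Xiang]\label{HLX}
Let $K \subset L$ be as in Theorem~\ref{main}. If $A,B \subset L$ are nonzero
finite-dimensional $K$-subspaces and $H$ is the stabilizer of $\vs{AB}$, then
$$
\dim_K \vs{AB} \ge \dim_K A + \dim_K B - \dim_K H.
$$
\end{theorem}

We know of two earlier methods for proving this. The first is that of
\cite{HLX}, adapted to other algebras in \cite{BL,MZ} and used again recently
in \cite{LL}. As laid out in \cite[Section~3]{MZ}, it has three stages. An
induction on the $e$-transform $(A,B) \mapsto (A \cap Be^{-1},\,B+Ae)$ attaches
an auxiliary algebra and a module over it to each invertible element of $A$.
Next, the finiteness of the set of subalgebras and a Vandermonde argument give
a basis of $A$ on which the auxiliary algebra is constant. Finally, the case of
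a finite base field is reduced to that of an infinite one. The second method,
due to Bachoc, Serra and Z\'emor \cite{BSZ}, is isoperimetric. It is
considerably longer, but needs no separability.

We do not assume Theorem~\ref{HLX}. Instead, we study the map
$(P,Q) \mapsto Pb-Qa$ for generic $a \in A$ and $b \in B$. Up to scaling, its
kernel and image form the $e$-transform of $(A,B)$ for $e=b/a$. The point is
that, at a generic $e$, one transform is enough: differentiation shows that the
kernel already stabilizes the image.

Two ingredients are borrowed. The image $Ab+aB$ is the usual tangent space to
the set of products. For the coordinatewise product on $\mathbb{C}^n$, its
dimension is given by a theorem of Bernstein \cite{Bernstein}, reproved through
Dilworth truncations in \cite{ADT}. Also, Step~1 below is a form of the
classical fact that, in a linear space of matrices, every member sends the
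kernel of a generic member into its image; see Flanders \cite{Flanders}. We
have not found these ideas applied to Theorem~\ref{main} or~\ref{HLX} in the
literature.

\section{Proof that $\kappa_{K,L}$ is a lower bound}\label{lower}

We first fix notation for adjoining a finite set $X$ of indeterminates. Put
$F=K(X) \subset L(X)$. For a $K$-subspace $V \subset L$, let $V[X]$ be the set
of polynomials with coefficients in $V$, and let $\wt V$ be the $F$-span of $V$
in $L(X)$. A $K$-basis of $L$ stays linearly independent over $F$, as one sees
by clearing denominators and comparing coefficients. Choosing such a basis to
contain a basis of $V$, we get
\begin{equation}\label{scalars}
\dim_F \wt V = \dim_K V, \qquad \wt V \cap L[X] = V[X].
\end{equation}
The partial derivatives of $L(X)$ vanish on $L$ and preserve $F$, so they
preserve $\wt V$.

\begin{proposition}\label{key}
Let $K \subset L$ be as in Theorem~\ref{main}, and let $A,B \subset L$ be
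$K$-subspaces of finite dimensions $r,s \ge 1$. If the stabilizer of
$C=\vs{AB}$ is $K$, then $\dim_K C \ge r+s-1$.
\end{proposition}

\begin{proof}
Choose bases $a_1,\dots,a_r$ of $A$ and $b_1,\dots,b_s$ of $B$. Take
$X=\{x_1,\dots,x_r,y_1,\dots,y_s\}$ and set
$$
a = x_1a_1+\dots+x_ra_r, \qquad b = y_1b_1+\dots+y_sb_s.
$$
Consider the $F$-linear map
$$
\varphi : \wt A \times \wt B \to \wt C, \qquad \varphi(P,Q) = Pb-Qa.
$$
Its image $T$ is spanned over $F$ by the elements $a_ib$ and $ab_j$. We shall
show that its kernel is the line $F\cdot(a,b)$. By \eqref{scalars}, this gives
$\dim_K C \ge \dim_F T = r+s-1$.

Let $Pb=Qa$ with $P \in \wt A$ and $Q \in \wt B$. Clearing denominators, we may
assume $P \in A[X]$ and $Q \in B[X]$. The linear form $a$ is prime in $L[X]$
and does not divide $b$. Hence
$$
P = za, \qquad Q = zb \qquad \text{for some } z \in L[X],
$$
and we must show that the coefficients of $z$ lie in $K$.

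\medskip
\noindent\emph{Step 1: $z$ stabilizes $T$.} The product rule gives
$$
z\,a_ib = \varphi\Big(\frac{\partial P}{\partial x_i},
\frac{\partial Q}{\partial x_i}\Big), \qquad
z\,ab_j = -\varphi\Big(\frac{\partial P}{\partial y_j},
\frac{\partial Q}{\partial y_j}\Big).
$$
Thus $zT \subset T$, and so $F[z]\,T \subset T$. Since $T$ is nonzero and
finite-dimensional over $F$, it follows that $z$ is algebraic over $F$ and that
$F[z]$ is a field.

\medskip
\noindent\emph{Step 2: the coefficients of $z$ lie in $K$.} Put $w=z$ in
characteristic $0$, and $w=z^p$ in characteristic $p>0$. Write
$\partial_i=\partial/\partial x_i$. In both cases $\partial_i w \in F[z]$.
Indeed, in characteristic $p$ this derivative is zero. In characteristic $0$,
if $f(Z)=\sum_k f_kZ^k$ is the minimal polynomial of $z$ over $F$, then
differentiating $f(z)=0$ gives
$\partial_i z = -f'(z)^{-1}\sum_k (\partial_i f_k)z^k$.

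By Step 1, both $w\,ab_j$ and $(\partial_i w)\,ab_j$ therefore belong to
$T \subset \wt C$. Consequently,
$$
w\,a_ib_j \;=\; \partial_i(w\,ab_j) - (\partial_i w)\,ab_j
\;\in\; \wt C \cap L[X] = C[X]
$$
for all $i,j$. As the $a_ib_j$ span $C$, every coefficient of $w$ stabilizes
$C$, and hence lies in $K$. This settles characteristic $0$. In characteristic
$p$, it says that $u^p \in K$ for each coefficient $u$ of $z$, and separability
gives $u \in K$.
\end{proof}

\begin{proof}[Proof of the inequality $\mu_{K,L}(r,s) \ge \kappa_{K,L}(r,s)$]
Let $A,B$ have $K$-dimensions $r,s$, and let $H$ be the stabilizer of
$C=\vs{AB}$. It is a $K$-subalgebra of $L$, and it embeds linearly in $C$ by
multiplication by any nonzero element of $C$. So $H$ is a field of finite
degree $h$ over $K$. An element of $L$ algebraic over $H$ is algebraic over
$K$, hence separable over $K$, hence separable over $H$.

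The $H$-subspaces $\vs{HA}$ and $\vs{HB}$ have $H$-dimensions at least
$\lceil r/h\rceil$ and $\lceil s/h\rceil$, and their products span $C$.
Proposition~\ref{key}, applied over the base field $H$, yields
\begin{align*}
\dim_K C = h\dim_H C
&\ge (\dim_H\vs{HA}+\dim_H\vs{HB}-1)h\\
&\ge (\lceil r/h\rceil+\lceil s/h\rceil-1)h \;\ge\; \kappa_{K,L}(r,s).
\qedhere
\end{align*}
\end{proof}

The right-hand side of the first line is at least $r+s-h$, so we have also
proved Theorem~\ref{HLX}.

\section{Optimality}\label{optimality}

For the reverse inequality we use the construction of
\cite[Section~4]{EKL}, given here in full. It needs the Primitive Element
Theorem: a finite separable field extension is generated by one element.

\begin{proof}[Proof of the inequality $\mu_{K,L}(r,s) \le \kappa_{K,L}(r,s)$]
Let $H$ be any intermediate field of finite degree $h$ over $K$. Put
$m=\lceil r/h\rceil$ and $n=\lceil s/h\rceil$. Since $r,s \le h[L:H]$, we have
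$m,n \le [L:H]$.

Some $\alpha \in L$ is either transcendental over $H$ or of degree at least
$\max\{m,n\}$ over $H$. Indeed, if $L$ is algebraic over $H$, then it is
separable over $H$, and we may take a primitive element of the extension
generated by $\max\{m,n\}$ elements that are linearly independent over $H$.

Write $V_k=H+H\alpha+\dots+H\alpha^{k-1}$. Then $\dim_K V_m = mh \ge r$ and
$\dim_K V_n = nh \ge s$, so there are $K$-subspaces $A \subset V_m$ and
$B \subset V_n$ of dimensions $r$ and $s$. They satisfy
$\vs{AB} \subset V_{m+n-1}$, whence $\mu_{K,L}(r,s) \le (m+n-1)h$. Minimizing
over $H$ finishes the proof of Theorem~\ref{main}.
\end{proof}

\section{Examples}\label{examples}

The proof of Proposition~\ref{key} determines the rank of $\varphi$ exactly.
Here are two illustrations.

\begin{example}[Polynomials]
Let $L=K(\alpha)$ with $\alpha$ transcendental, and let $A,B$ consist of the
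polynomials in $\alpha$ of degree less than $r,s$ respectively. Then $\varphi$
is a Sylvester-type map, and its kernel has dimension $1+\deg\gcd(a,b)$, the
gcd being taken in $F[\alpha]$. In this case, the assertion that the kernel is
a line says that two generic polynomials are coprime.
\end{example}

\begin{example}[Infinite base fields]
In Proposition~\ref{key}, assume that $K$ is infinite. With respect to
$K$-bases of $A$, $B$ and $C$, the matrix of $\varphi$ has entries in $K[X]$
and a nonzero minor of order $r+s-1$. Specializing $X$ at a point where this
minor does not vanish, we obtain $a' \in A$ and $b' \in B$ with
$$
\dim_K (Ab'+a'B) \ge r+s-1.
$$
Thus one multiple of $A$ and one multiple of $B$ already account for the lower
bound.
\end{example}

\section{The separability hypothesis}\label{separability}

In Section~\ref{lower}, separability served only to pass from $u^p \in K$ to
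$u \in K$. It is known that Theorem~\ref{HLX} holds for all extensions
\cite{BSZ}, and so does Theorem~\ref{main}, by the argument of
\cite[Sections~7 and~8]{EKL}. The present method does not give this further
generalization, because the kernel of $\varphi$ can be larger than a line in an
inseparable extension.

\begin{example}
Take $L=\F_2(t_1,t_2,t_3)$ and $K=\F_2(t_1^2,t_2^2,t_3^2)$, and let $A=B$ be
the $K$-span of $1,t_1,t_2,t_3$. Then $[L:K]=8$ and $\dim_K\vs{AB}=7$. The
degree of the stabilizer of $\vs{AB}$ divides both numbers, so the stabilizer
is $K$. However, $a^2$ and $b^2$ lie in $K[X]$, so $(a^2b,ab^2)$ belongs to
$\wt A \times \wt B$ and to the kernel of $\varphi$. It corresponds to $z=ab$,
which is not in $F$.
\end{example}

\end{document}
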